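# Spaces of measures on first-countable compacta: solutions to problems of Pol and Fremlin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\diamondsuit$, we construct a first-countable compact space $K$ such that $C(K)$ has Corson's property (C), although the space $P(K)$ of Radon probability measures has uncountable tightness. Hence Pol's question whether these two conditions can coexist is independent of ZFC. The same method gives a compact space carrying a measure of uncountable Maharam type for which the dual ball of $C(K)$ is Fréchet–Urysohn. In the other direction, we show that $\mathrm{MA}(\omega_1)$ implies that $P(K)$ is first-countable whenever $K$ is. This solves a problem of Fremlin. In fact the latter statement is equivalent to $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$.

## 1. Introduction

Compact spaces are Hausdorff, and measures on them are Radon. The space $M(K)=C(K)^*$ and its subset $P(K)$ carry the weak* topology. The *type* of a measure $\mu$ is the density of $L_1(\mu)$.

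Krupski and Plebanek [KP] proved that $P(K)$ always contains a $G_\delta$ point or a measure of uncountable type. Their paper belongs to a line of work, surveyed in [Pl24], on which countability properties of $K$, $C(K)$ and $P(K)$ imply one another. We settle three problems of this kind.

### Pol's problem

A Banach space $E$ has *property (C)* if every family of closed convex sets with empty intersection has a countable subfamily with empty intersection. Pol [Po80] proved that this is equivalent to the following condition: whenever $A\subseteq B_{E^*}$ and $\tau\in\overline A$, the functional $\tau$ lies in the weak* closed convex hull of a countable subset of $A$. He asked whether (C) is equivalent to countable tightness of $B_{E^*}$, and in particular whether property (C) of $C(K)$ implies countable tightness of $P(K)$ ([Po80], [Po82, Question A]).

The previous results were all positive. The answer is yes

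- for $C(K)$ if all measures on $K$ have countable type, and for every $C(K)$ under $\mathrm{MA}(\omega_1)$ (Frankiewicz, Plebanek and Ryll-Nardzewski [FPR]);
- in ZFC for spaces $C(K\times K)$ (Plebanek and Sobota [PS]);
- for all Banach spaces under PFA (Martínez-Cervantes and Poveda [MP]).

The problem is recorded as open in [KS]. Our counterexample has a property stronger than (C), namely *Efremov's property* $(\mathcal E)$: every point in the weak* closure of a bounded convex subset of $E^*$ is the weak* limit of a sequence from that set (see [AMR]).

**Theorem A** ($\diamondsuit$). *There is a first-countable compact space $K$ such that $C(K)$ has property $(\mathcal E)$, and hence property (C), but $P(K)$ has uncountable tightness.*

Together with [FPR], this shows that Pol's problem for $C(K)$ spaces is independent of ZFC. Together with [MP], it gives the same for general Banach spaces, relative to the consistency of PFA.

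### Fréchet–Urysohn spaces of measures

It was asked in [KP] whether countable tightness of $P(K)$ forces all measures on $K$ to have countable type. This holds under $\mathrm{MA}(\omega_1)$ by a theorem of Fremlin [Fr97]. Koszmider and Silber [KS] gave a counterexample under $\diamondsuit$ and asked whether $P(K)$ can even be sequential. Plebanek and Sobota [PS, Section 5] had asked whether all measures on $K$ are countably determined, and so of countable type, when $P(K)$ is Fréchet–Urysohn. The next theorem answers both questions.

**Theorem B** ($\diamondsuit$). *There is a first-countable compact space $K$ carrying a measure of uncountable type such that the unit ball of $M(K)$ is Fréchet–Urysohn.*

### Fremlin's problem

A measure $\mu\in P(K)$ is *strongly countably determined*, or *uniformly regular*, if there is a continuous $\pi:K\to[0,1]^\omega$ such that $\mu(\pi^{-1}\pi[H])=\mu(H)$ for every closed $H\subseteq K$. This holds exactly when $\mu$ is a $G_\delta$ point of $P(K)$ ([Po82], [KP, Theorem 3.5]). Fremlin asked whether $\mathrm{MA}(\omega_1)$ implies that every measure on a first-countable compact space has this property; see [Pl00] and [KP, Section 3].

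The inequality $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$ says that $\{0,1\}^{\omega_1}$ is not a union of $\omega_1$ null sets. It follows from $\mathrm{MA}(\omega_1)$. Plebanek [Pl95] showed that it implies that measures on first-countable compacta have countable type. In [Pl00] he obtained uniform regularity from hypotheses which hold in the random real model but contradict $\mathrm{MA}(\omega_1)$.

**Theorem C.** *The following are equivalent.*

1. $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$.
2. *Every probability measure on a first-countable compact space is strongly countably determined.*
3. *$P(K)$ is first-countable for every first-countable compact space $K$.*

*In particular, Fremlin's problem has a positive answer.*

### Method

Theorem C is proved in Section 2, which is independent of the rest of the paper.

Theorems A and B use an inverse limit in the tradition of Haydon [Ha], Kunen [Ku] and Talagrand [Ta]. As in [Ha], null sets eventually stop being split. As in [KS], $\diamondsuit$ predicts sequences of measures whose convergence is then preserved.

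The new ingredient is a compact family of conditional measures on which every new coordinate is almost constant. A quadratic function then separates a distinguished measure $\mu$ from any countably many of these conditional measures, while linear functions cannot witness uncountable tightness. To reconcile these requirements we need cut-off functions of small mean oscillation. Their existence was suggested by the Coifman–Rochberg theorem [CR], and we obtain them by a convexity argument like the one used for quasicentral approximate units [Ar].

**Notation.** We write $I=[0,1]$, $\lambda$ for Lebesgue measure on $I$, $\tau(f)=\int f\,d\tau$, and $f_*\tau$ for an image measure. The set of positive measures on $X$ of mass at most one is $M_1^+(X)$. A *convex block subsequence* of a sequence consists of convex combinations of successive disjoint finite blocks of its terms.

## 2. Proof of Theorem C

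The equivalence of (2) and (3) follows from the characterization of $G_\delta$ points quoted above.

If (1) fails, then by Kunen and van Mill [KvM] some nonseparable first-countable compact space is the support of a measure (see also [BP, Section 1]). This measure is not strongly countably determined. Otherwise, with $\pi$ as in the definition, every nonempty open set would contain a nonempty preimage under $\pi$ of a basic open set, and the space would be separable. So (2) implies (1).

Assume (1) for the rest of this section. It is equivalent to the following statement ([Fr, 525J]; see [BP, Section 4]).

> $(*)$ If $B_\alpha$, $\alpha<\omega_1$, are Borel sets of positive measure for a Radon measure on a compact space, then some point belongs to $B_\alpha$ for uncountably many $\alpha$.

The next lemma is known and goes back to Shapirovskii's work on calibers.

**Lemma 2.1.** *If a first-countable compact space $R$ is the support of a measure, then $R$ is separable.*

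*Proof.* Suppose not. Recursively choose increasing countable sets $D_\alpha$ and closed sets $Z_\alpha$ with nonempty interior, for $\alpha<\omega_1$. We require that $D_\alpha$ meet every nonempty finite intersection of the sets $Z_\beta$, $\beta<\alpha$, and that $Z_\alpha\cap\overline{D_\alpha}=\emptyset$.

By $(*)$ there is an uncountable $T$ with $\bigcap_{\alpha\in T}Z_\alpha\neq\emptyset$. The set $D=\bigcup_\alpha\overline{D_\alpha}$ is closed, by first countability. It meets every finite intersection of the sets $Z_\alpha$, $\alpha\in T$, so it meets their whole intersection. This is impossible, since $T$ is unbounded. ∎

Let $K$ be first-countable and compact, and suppose that $\mu\in P(K)$ is not strongly countably determined. For $r\in K$ fix a continuous $g_r:K\to I$ vanishing exactly at $r$. Let $\operatorname{pr}:K^2\to K$ be the first projection.

For $\alpha<\omega_1$ we construct a nonzero positive measure $\theta_\alpha$ on $K^2$, with support $R_\alpha$, and a countable dense set $D_\alpha\subseteq R_\alpha$, such that:

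- **(i)** $\operatorname{pr}_*\theta_\alpha\le\mu$;
- **(ii)** if $(p,q)\in R_\alpha$, then $p\ne q$, and $g_r(p)=g_r(q)$ for all $r\in\bigcup_{\beta<\alpha}\operatorname{pr}[D_\beta]$.

At stage $\alpha$, let $\pi$ be the diagonal map of the countably many functions $g_r$ occurring in (ii). By the assumption on $\mu$, there are a closed set $H$ and a compact set $S\subseteq\pi^{-1}\pi[H]\setminus H$ with $\mu(S)>0$. The compact set
$$\{(p,q)\in S\times H:\pi(p)=\pi(q)\}$$
projects onto $S$. It therefore carries a positive measure $\theta_\alpha$ whose projection is the restriction of $\mu$ to $S$. Lemma 2.1 provides $D_\alpha$.

By (i), each set $\operatorname{pr}[R_\alpha]$ has positive measure. By $(*)$, some $x$ lies in $\operatorname{pr}[R_\alpha]$ for uncountably many $\alpha$. Since $R_\alpha$ misses the diagonal, there is $\varepsilon>0$ such that the open set
$$O=\{(p,q):g_x(q)-g_x(p)>\varepsilon\}$$
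meets $R_\alpha$ for uncountably many $\alpha$. Note that $\overline O$ misses the diagonal. Put
$$Q_\alpha=\overline{\bigcup_{\beta\ge\alpha}(R_\beta\cap O)},\qquad P_\alpha=\operatorname{pr}[Q_\alpha].$$
The compact sets $P_\alpha$ decrease, so their measures are eventually constant. Choose $\alpha$ with $R_\alpha\cap O\ne\emptyset$ and $\mu(P_\alpha\setminus P_{\alpha+1})=0$.

The set $(R_\alpha\cap O)\setminus\operatorname{pr}^{-1}[P_{\alpha+1}]$ is open in $R_\alpha$, and it is $\theta_\alpha$-null by (i). Hence it is empty. Take $(p,q)\in D_\alpha\cap O$. Then $p\in P_{\alpha+1}$, so $(p,q')\in Q_{\alpha+1}$ for some $q'$.

By (ii) and continuity, $g_p$ takes equal values at the two coordinates of every point of $Q_{\alpha+1}$. Thus $g_p(q')=g_p(p)=0$, and $q'=p$. This contradicts $Q_{\alpha+1}\subseteq\overline O$ and proves Theorem C. ∎

## 3. Adding one coordinate

In this section $X$ is compact and metrizable, $\mu\in P(X)$, and $F\subseteq P(X)$ is nonempty and compact. "Null" means $\mu$-null, and $\tau=\tau^{\rm ac}+\tau^{\rm s}$ is the Lebesgue decomposition with respect to $\mu$.

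For a bounded Borel function $u$ put
$$o_\nu(u)=\iint|u(x)-u(x')|\,d\nu(x)\,d\nu(x'),\qquad \operatorname{osc}(u)=\sup_{\nu\in F}o_\nu(u).$$
These are seminorms. For continuous $u$, the function $\nu\mapsto o_\nu(u)$ is continuous; this is true on any compact space. If $|u(x)-u(x')|\le\sum_i a_i|u_i(x)-u_i(x')|$ for all $x,x'$, with $a_i\ge0$, then $\operatorname{osc}(u)\le\sum_i a_i\operatorname{osc}(u_i)$.

**Definition.** The triple $(X,\mu,F)$ is *good* if for every compact null set $N$ and every $\varepsilon>0$ there is $v\in C(X,I)$ with
$$v|_N=1,\qquad \mu(v)<\varepsilon,\qquad \operatorname{osc}(v)<\varepsilon.$$

By absolute continuity, we can then also require $\theta(v)<\varepsilon$ for finitely many given positive measures $\theta\ll\mu$.

For a finite set $V\subseteq C(X,I)$ let
$$\Delta(V)=\{(x,x'):|h(x)-h(x')|<1\text{ for all }h\in V\}.$$

**Definition.** A sequence $(\rho_n)_{n\ge1}$ in $M_1^+(X)$ is *admissible* if it converges to a measure $\rho\ll\mu$ and there are finite sets $V_n\subseteq C(X,I)$ with
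$$\sum_{h\in V_n}\operatorname{osc}(h)\le8^{-n},\qquad(\rho_n^{\rm s}\otimes\rho_n^{\rm s})(\Delta(V_n))\le8^{-n}.$$

**Lemma 3.1.** *Let $(X,\mu,F)$ be good, and let $\tau_n\to\tau$ in $M_1^+(X)$. Then $(\tau_n)$ has a convex block subsequence of the form $(\rho_n+\sigma_n)$, where $(\rho_n)$ is admissible with limit $\tau^{\rm ac}$, and $0\le\sigma_n\to\tau^{\rm s}$. If $F$ consists of Dirac measures and $\mu$ is nonatomic, an ordinary subsequence suffices.*

*Proof.* Choose $e_m\in C(X,I)$ with $\|e_m\tau-\tau^{\rm s}\|\to0$. For fixed $m$ we have $e_m\tau_n\to e_m\tau$. Since $M_1^+(X)$ is metrizable, after passing to a subsequence of $(\tau_n)$ we may assume that $e_n\tau_n\to\tau^{\rm s}$. Then
$$\theta_n:=(1-e_n)\tau_n\to\tau^{\rm ac}.$$
Convex block subsequences preserve limits. So it suffices, given $\varepsilon>0$ and $n_0$, to find a convex combination $\rho$ of the $\theta_n$, $n>n_0$, and a finite set $V$ with
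$$\sum_{h\in V}\operatorname{osc}(h)\le\varepsilon,\qquad(\rho^{\rm s}\otimes\rho^{\rm s})(\Delta(V))\le\varepsilon.$$

Let $\eta=\varepsilon/6$ and take an integer $M\ge2/\varepsilon$. For $l=1,\dots,M$ choose, in this order:

- $n_l>n_{l-1}$ with $\theta_{n_l}(v_k)<\eta$ for all $k<l$;
- a compact null set $N_l$ with $\theta_{n_l}^{\rm s}(X\setminus N_l)<\eta$;
- $v_l\in C(X,I)$ equal to $1$ on $N_l$, with $\tau^{\rm ac}(v_l)<\eta$ and $\operatorname{osc}(v_l)<\eta/M$.

Put $\rho=M^{-1}\sum_l\theta_{n_l}$ and $V=\{\max(2v_l-1,0):l\le M\}$. The sum of the oscillations is at most $2\eta$. For each $k$,
$$\Delta(V)\subseteq\big((X\setminus N_k)\times X\big)\cup\big(X\times\{v_k>1/2\}\big).$$
Hence $(\theta_{n_k}^{\rm s}\otimes\theta_{n_l}^{\rm s})(\Delta(V))\le3\eta$ for $k<l$, and by symmetry for all $k\neq l$. Therefore $(\rho^{\rm s}\otimes\rho^{\rm s})(\Delta(V))\le1/M+3\eta\le\varepsilon$.

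Under the additional assumptions, $\operatorname{osc}$ vanishes identically and $\tau^{\rm ac}$ is nonatomic. Choose $r>0$ such that the closed set $W=\{(x,x'):\operatorname{dist}(x,x')\le r\}$ has $(\tau^{\rm ac}\otimes\tau^{\rm ac})(W)<\varepsilon$. Then $(\theta_n\otimes\theta_n)(W)<\varepsilon$ for large $n$. Cover $X$ by finitely many balls of radius $r/3$. For each ball, put into $V$ a function equal to $1$ on it and to $0$ outside the concentric ball of radius $2r/3$. Then $\Delta(V)\subseteq W$, so we can take $\rho=\theta_n$ for a large $n$. ∎

The next lemma is the main step.

**Lemma 3.2.** *Let $(X,\mu,F)$ be good. Let $\mathcal Z$ be a countable family of compact null sets and $\mathcal R$ a countable family of admissible sequences. There are Borel functions $b,w:X\to I$ with $b+w\le1$ such that the map*
$$\varphi:X\times I\to X\times I,\qquad\varphi(x,t)=(x,\;b(x)+w(x)t)$$
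*has the following properties.*

- **(a)** *The sets $\varphi[X\times I]$ and $F'=\{\varphi_*(\nu\otimes\delta_t):\nu\in F,\ t\in I\}$ are compact.*
- **(b)** *$w>0$ almost everywhere, $\mu(1-w)\le1/64$, and $w=0$ on $\bigcup\mathcal Z$.*
- **(c)** *$\operatorname{osc}(b)\le1/64$.*
- **(d)** *If $(\rho_n)\in\mathcal R$ has limit $\rho$, then $\varphi_*(\rho_n\otimes\lambda)\to\varphi_*(\rho\otimes\lambda)$.*

*Proof.* Adding the empty set and the zero sequence if necessary, enumerate $\mathcal Z$ as $(N_k)_{k\ge1}$ and $\mathcal R$ as $((\rho_{k,n})_n)_{k\ge1}$. Let $\rho_{k,\infty}$ be the limits, and let the sets $V_{k,n}$ witness admissibility. Fix functions $f_1,f_2,\ldots\in C(X\times I)$ which are $1$-Lipschitz in the second variable and have dense linear span.

For $j\ge7$ we shall choose $u_j,c_j\in C(X,I)$. Starting with $y_6(x,t)=t$, define
$$T_j(x,t)=(1-u_j(x))t+u_j(x)c_j(x),\qquad y_j(x,t)=y_{j-1}(x,T_j(x,t)),$$
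$$g_{i,j}(x)=\int_0^1f_i(x,y_j(x,t))\,dt.$$
Then $y_j(x,t)=b_j(x)+w_j(x)t$, where $b_j$ is continuous and $w_j=\prod_{l=7}^j(1-u_l)$. The intervals $[b_j(x),b_j(x)+w_j(x)]$ decrease with $j$. Also
$$|g_{i,j}-g_{i,j-1}|\le u_j.\tag{3.1}$$

Choose compact null sets $Z_j\supseteq N_1\cup\dots\cup N_j$ with $\rho_{k,j}^{\rm s}(X\setminus Z_j)\le2^{-j}$ for $k\le j$. Our requirements at step $j$ are:

- **(R1)** $\mu(u_j)\le2^{-j}$ and $\operatorname{osc}(u_j)+\operatorname{osc}(c_j)\le2^{-j}$;
- **(R2)** $u_j\le1-2^{-j}$, with equality on $Z_j$;
- **(R3)** $\rho_{k,n}^{\rm ac}(u_j)\le2^{-j}$ for $k\le j$ and all $n$;
- **(R4)** $|\rho_{k,n}^{\rm s}(g_{i,j}-g_{i,j-1})|\le3\cdot2^{-j}$ whenever $i,k\le j\le n$.

**Step 1: a cut-off function.** Fix $j\ge7$, suppose the earlier steps are done, and put $\eta=2^{-j}$. By goodness there is $v'\in C(X,I)$, equal to $1$ on $Z_j$, with
$$\operatorname{osc}(v')<8^{-j}/2,\qquad\mu(v')<\eta/3,\qquad\rho_{k,\infty}(v')<\eta/3\quad(k\le j).$$
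Choose $m\ge j$ such that $\rho_{k,n}(v')<\eta/3$ for $k\le j$ and $n>m$. Next choose $v''\in C(X,I)$, equal to $1$ on $Z_j$, with $\operatorname{osc}(v'')<8^{-j}/2$ and $\rho_{k,n}^{\rm ac}(v'')<\eta/3$ for $k\le j$ and $n\le m$.

Put $v=\min(v',v'')$, so that $\operatorname{osc}(v)\le8^{-j}$. Any choice with $u_j\le3v$ satisfies the first part of (R1) and all of (R3). By (3.1) it also satisfies (R4) for $n>m$.

**Step 2: a random choice of $u_j$ and $c_j$.** Let $V=\bigcup\{V_{k,n}:k\le j\le n\le m\}$. Then $\sum_{h\in V}\operatorname{osc}(h)\le2j8^{-j}$. Let $A_*,B_*$ and $A_h,B_h$, $h\in V$, be independent random variables, uniform on $[0,2]$. Put $\kappa(r)=\operatorname{dist}(r,2\mathbb Z)$ and
$$c(x)=\kappa\Big(A_*+\sum_{h\in V}A_hh(x)\Big),\qquad q(x)=\kappa\Big(B_*+\sum_{h\in V}B_hh(x)\Big).$$
For every outcome, $c$ and $q$ belong to $C(X,I)$ and have oscillation at most $4j8^{-j}$. For each $x$, the pair $(c(x),q(x))$ is uniform on $I^2$.

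If $(x,x')\notin\Delta(V)$, then the pairs $(c(x),q(x))$ and $(c(x'),q(x'))$ are independent. Indeed, say $h(x)=1$ and $h(x')=0$. Conditionally on the other variables, the arguments of $\kappa$ in $c(x)$ and $c(x')$ are translates of $A_*+A_h$ and $A_*$. These are independent and uniform modulo $2$. The same applies to $q$, which is independent of $c$.

With $\chi(r)=\min(1,\max(0,r))$, set
$$c_j=c,\qquad u_j=(1-\eta)\,\chi\Big(\frac{3v-1-q}{\eta}\Big).$$
We have $u_j=0$ where $v\le1/3$, so $u_j\le3v$. We have $u_j=1-\eta$ where $v=1$, so (R2) holds. Moreover
$$\operatorname{osc}(u_j)+\operatorname{osc}(c_j)\le2^j(3+4j)8^{-j}+4j8^{-j}\le(8j+3)4^{-j}\le2^{-j}.$$
Thus (R1)–(R3) hold for every outcome.

It remains to secure (R4) for $n\le m$. Fix $i,k\le j\le n\le m$, and write $D=g_{i,j}-g_{i,j-1}$ and $\sigma=\rho_{k,n}^{\rm s}$. For fixed $x$, the random variable $D(x)$ is a function of $(c(x),q(x))$, and $|D(x)|\le1$. Consider three events, each determined by $q(x)$.

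- If $u_j(x)=0$, then $D(x)=0$.
- The event $0<u_j(x)<1-\eta$ has probability at most $\eta$.
- If $u_j(x)=1-\eta$, then $|T_j(x,t)-c(x)|\le\eta$ for all $t$. So $g_{i,j}(x)$ is within $\eta$ of $f_i(x,y_{j-1}(x,c(x)))$. The conditional expectation of the latter given $q(x)$ is $g_{i,j-1}(x)$.

It follows that $|\mathbb E\,D(x)|\le2\eta$ for every $x$, and hence $|\mathbb E\,\sigma(D)|\le2\eta$. By the independence proved above,
$$\operatorname{Var}\sigma(D)=\iint\operatorname{Cov}(D(x),D(x'))\,d\sigma\,d\sigma\le(\sigma\otimes\sigma)(\Delta(V_{k,n}))\le8^{-n}.$$
By Chebyshev's inequality, $|\sigma(D)|>3\eta$ has probability at most $4^j8^{-n}$. The sum of these bounds over all $i,k\le j\le n$ is at most $2j^22^{-j}$, which is less than $1$ for $j\ge7$. So some outcome satisfies (R4). This completes the recursion.

**Step 3: the limit, and (b), (c).** Let $b=\lim b_j$, $w=\lim w_j$ and $y(x,t)=b(x)+w(x)t$. The set
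$$\varphi[X\times I]=\bigcap_j\{(x,t):b_j(x)\le t\le b_j(x)+w_j(x)\}$$
is compact. We have $\sum_j\mu(u_j)\le1/64$ and $u_j<1$. Hence $w=\prod_j(1-u_j)$ is positive almost everywhere, and $\mu(1-w)\le1/64$. On $N_k$ we have $w\le2^{-j}$ for all large $j$. This proves (b).

For $J\ge6$ let $r_J(x,\cdot)$ be the pointwise limit, as $l\to\infty$, of
$$T_{J+1}(x,\cdot)\circ\dots\circ T_l(x,\cdot).$$
The limit exists because these are increasing affine maps with nested ranges. Then $y(x,t)=y_J(x,r_J(x,t))$. From
$$|T_j(x,t)-T_j(x',t')|\le|t-t'|+|u_j(x)-u_j(x')|+|c_j(x)-c_j(x')|$$
and (R1) we get
$$\operatorname{osc}(r_J(\cdot,t))\le2^{-J}\qquad(t\in I).\tag{3.2}$$
Since $b=r_6(\cdot,0)$, this gives (c).

**Step 4: $F'$ is closed.** Suppose that $\theta_n=\varphi_*(\nu_n\otimes\delta_{t_n})\to\theta$, where $\nu_n\in F$. Taking marginals, we see that $\nu_n\to\nu$ for some $\nu\in F$. Put $s_{n,J}=\nu_n(r_J(\cdot,t_n))\in I$. By (3.2), $\int|r_J(x,t_n)-s_{n,J}|\,d\nu_n\le2^{-J}$. Therefore, for all $i$,
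$$\Big|\theta_n(f_i)-\int f_i(x,y_J(x,s_{n,J}))\,d\nu_n\Big|\le2^{-J}.$$
Let $s_J$ be a cluster point of $(s_{n,J})_n$. Since $y_J$ is continuous,
$$\Big|\theta(f_i)-\int f_i(x,y_J(x,s_J))\,d\nu\Big|\le2^{-J}.$$
Along a subsequence, $s_J$ tends to some $t\in I$, and then $y_J(x,s_J)\to y(x,t)$ for every $x$. Dominated convergence gives $\theta=\varphi_*(\nu\otimes\delta_t)$. This proves (a).

**Step 5: (d).** Fix $i$ and $k$, and drop them from the notation for $g_{i,j}$ and $\rho_{k,n}$. Let $g=\lim_jg_j$. We must show that $\rho_n(g)\to\rho_\infty(g)$.

Let $n>J\ge\max(i,k,7)$. By (3.1), (R3) and (R4),
$$|\rho_n^{\rm ac}(g-g_J)|\le2^{-J},\qquad|\rho_n^{\rm s}(g_n-g_J)|\le3\cdot2^{-J}.$$
Also $|g-g_n|\le w_n\le1-u_n$. By (R2) and the choice of $Z_n$, this gives $|\rho_n^{\rm s}(g-g_n)|\le2\cdot2^{-n}$. Since $g_J$ is continuous,
$$\limsup_n|\rho_n(g)-\rho_\infty(g_J)|\le4\cdot2^{-J}.$$
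Finally, $\rho_\infty(g_J)\to\rho_\infty(g)$ by dominated convergence. ∎

## 4. Iterating the extension

We shall build compact sets $K_\gamma\subseteq I^\gamma$ for $\gamma\le\omega_1$. The space $K_0$ is a point. At limit stages we take inverse limits. At successor stages,
$$K_{\gamma+1}=\varphi_\gamma[K_\gamma\times I],$$
where $b_\gamma,w_\gamma,\varphi_\gamma$ come from Lemma 3.2, applied to a triple $(K_\gamma,\mu_\gamma,F_\gamma)$ that we now define. We write $\pi_\alpha(x)=x|\alpha$ for restriction to the first $\alpha$ coordinates, and $\tau|\alpha=(\pi_\alpha)_*\tau$.

For $\gamma<\omega_1$ define a Borel map $\Phi_\gamma:I^\gamma\to K_\gamma$ by $\Phi_\gamma(z)=x$, where recursively
$$x_\alpha=b_\alpha(x|\alpha)+w_\alpha(x|\alpha)z_\alpha\qquad(\alpha<\gamma).\tag{4.1}$$
Put $\mu_\gamma=(\Phi_\gamma)_*\lambda^\gamma$. Since $w_0>0$, the measure $\mu_1$ is nonatomic, and hence so is $\mu_\gamma$ for every $\gamma\ge1$. For $\beta\le\gamma$ and $z\in I^{[\beta,\gamma)}$ let
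$$\nu^\gamma_{\beta,z}=(\Phi_\gamma)_*(\lambda^\beta\otimes\delta_z).$$
For $\beta=\gamma$ this is $\mu_\gamma$.

We treat two cases at once, leading to Theorems A and B respectively.

- **Case A:** $F_\gamma=\{\nu^\gamma_{\beta,z}:\beta\le\gamma,\ z\in I^{[\beta,\gamma)}\}$.
- **Case B:** $F_\gamma=\{\delta_x:x\in K_\gamma\}$.

In both cases, $\nu|\alpha\in F_\alpha$ whenever $\nu\in F_\gamma$ and $\alpha\le\gamma$. The next lemma shows that the construction can always be continued.

**Lemma 4.1.** *Let $\gamma<\omega_1$, and suppose that the steps $\alpha<\gamma$ have been carried out using Lemma 3.2. Then $F_\gamma$ is compact and $(K_\gamma,\mu_\gamma,F_\gamma)$ is good.*

*Proof.* In Case B all oscillations vanish, and the claim follows from regularity and Urysohn's lemma. Consider Case A.

*Compactness.* The set $F_0$ is a singleton, and $F_{\alpha+1}=F_\alpha'\cup\{\mu_{\alpha+1}\}$ is compact by Lemma 3.2(a).

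Let $\gamma$ be a limit ordinal. It suffices to show that $F_\gamma$ contains every $\nu\in P(K_\gamma)$ with $\nu|\alpha\in F_\alpha$ for all $\alpha<\gamma$. We may assume that $\nu\ne\mu_\gamma$. The least ordinal at which the projections of these two measures differ is a successor $\beta+1$. For $\beta\le\alpha<\gamma$ we have $\nu|(\alpha+1)\ne\mu_{\alpha+1}$, so $\nu|(\alpha+1)\in F'_\alpha$. This means that
$$\nu|(\alpha+1)=(\varphi_\alpha)_*\big((\nu|\alpha)\otimes\delta_{z_\alpha}\big)$$
for some $z_\alpha\in I$. Since $\nu|\beta=\mu_\beta$, induction on $\alpha$ gives $\nu=\nu^\gamma_{\beta,z}$.

*The map $\Phi_\gamma$ preserves singularity.* The Borel set
$$G=\{x\in K_\gamma:w_\alpha(x|\alpha)>0\text{ for all }\alpha<\gamma\}$$
has $\mu_\gamma(G)=1$. Solving (4.1) for $z$ gives a Borel map $\Psi:G\to I^\gamma$ such that $\Psi(\Phi_\gamma(z))=z$ whenever $\Phi_\gamma(z)\in G$. If $S\subseteq I^\gamma$ is a $\lambda^\gamma$-null Borel set and $S'=(K_\gamma\setminus G)\cup\Psi^{-1}[S]$, then
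$$\Phi_\gamma^{-1}[S']=S\cup\Phi_\gamma^{-1}[K_\gamma\setminus G].$$
So $S'$ is $\mu_\gamma$-null and contains $\Phi_\gamma[S]$. Thus $\Phi_\gamma$ maps measures singular to $\lambda^\gamma$ to measures singular to $\mu_\gamma$.

*Goodness.* Fix a compact null set $N$ and $\varepsilon>0$. Let $\mathcal C$ be the nonempty convex set of all $v\in C(K_\gamma,I)$ with $v|_N=1$ and $\mu_\gamma(v)<\varepsilon$. Suppose that $\operatorname{osc}(v)\ge\varepsilon$ for every $v\in\mathcal C$. Then the convex set
$$\{g\in C(F_\gamma):\text{for some }v\in\mathcal C,\ g(\nu)\ge o_\nu(v)\text{ for all }\nu\in F_\gamma\}$$
is disjoint from the open convex set $\{g:\max g<\varepsilon\}$. Separate them by the Hahn–Banach theorem. The separating functional is bounded above on the second set, so it is positive. Normalizing it, we obtain $\Lambda\in P(F_\gamma)$ with
$$\int o_\nu(v)\,d\Lambda(\nu)\ge\varepsilon\qquad(v\in\mathcal C).\tag{4.2}$$

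The map $(\beta,z)\mapsto\nu^\gamma_{\beta,z}$ is a Borel surjection from the Polish space $\bigsqcup_{\beta\le\gamma}I^{[\beta,\gamma)}$ onto $F_\gamma$. By the Jankov–von Neumann theorem [Ke, 18.1], it has a universally measurable right inverse. So $\Lambda$ is the image of a measure $\sum_{\beta\le\gamma}\Lambda_\beta$, where $\Lambda_\beta$ is a positive measure on $I^{[\beta,\gamma)}$. Decompose each $\Lambda_\beta$ with respect to $\lambda^{[\beta,\gamma)}$, and put
$$\theta_0=\sum_\beta(\Phi_\gamma)_*(\lambda^\beta\otimes\Lambda_\beta^{\rm ac}),\qquad\theta_1=\sum_\beta(\Phi_\gamma)_*(\lambda^\beta\otimes\Lambda_\beta^{\rm s}).$$
Then $\theta_0\ll\mu_\gamma$, and $\theta_1\perp\mu_\gamma$ because $\Phi_\gamma$ preserves singularity.

Choose a compact null set $N'\supseteq N$ with $\theta_1(K_\gamma\setminus N')<\varepsilon/4$. Then choose $v\in\mathcal C$, equal to $1$ on $N'$, with $\theta_0(v)<\varepsilon/4$. Since $o_\nu(v)\le2\min\{\nu(v),\nu(1-v)\}$,
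$$\int o_\nu(v)\,d\Lambda(\nu)\le2\theta_0(v)+2\theta_1(1-v)<\varepsilon.$$
This contradicts (4.2). ∎

**Lifting measures.** For $\alpha\le\gamma\le\omega_1$ define positive linear maps $L_{\alpha\gamma}:M(K_\alpha)\to M(K_\gamma)$ as follows. Let $L_{\alpha\alpha}$ be the identity, and let
$$L_{\alpha,\gamma+1}\tau=(\varphi_\gamma)_*(L_{\alpha\gamma}\tau\otimes\lambda).$$
At a limit stage take the unique measure with the projections already defined. By induction,
$$(L_{\alpha\gamma}\tau)|\alpha=\tau,\qquad L_{\alpha\gamma}(g\mu_\alpha)=(g\circ\pi_\alpha)\mu_\gamma\quad(g\in L_1(\mu_\alpha)),$$
where $\mu_{\omega_1}$ is the inverse limit of the measures $\mu_\gamma$. The first identity shows that positive singular measures lift to singular measures. Hence $(L_{\alpha\gamma}\tau)^{\rm s}=L_{\alpha\gamma}(\tau^{\rm s})$ for $\tau\ge0$.

Members of $F_\gamma$ project into $F_\alpha$, so composition with $\pi_\alpha$ does not increase oscillation. Using the functions $h\circ\pi_\alpha$ as witnesses, we obtain the following for $\gamma<\omega_1$.

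> **(L)** If $(\rho_n)$ is admissible on $K_\alpha$ with limit $\rho$, and $L_{\alpha\gamma}\rho_n\to L_{\alpha\gamma}\rho$, then $(L_{\alpha\gamma}\rho_n)$ is admissible on $K_\gamma$.

## 5. Proofs of Theorems A and B

### The construction

Assume $\diamondsuit$. Since CH follows, there is a list $(\alpha_\gamma,C_\gamma)_{\gamma<\omega_1}$ in which every pair $(\alpha,C)$, with $\alpha<\omega_1$ and $C\subseteq I^\alpha$ compact, occurs uncountably often.

There are also measures $\tau^\gamma_\xi$ in the unit ball of $M(I^\gamma)$, for $\xi<\gamma<\omega_1$, with the following property.

> For every sequence $(\tau_\xi)_{\xi<\omega_1}$ in the unit ball of $M(I^{\omega_1})$, there are stationarily many $\gamma$ such that $\tau_\xi|\gamma=\tau^\gamma_\xi$ for all $\xi<\gamma$.

To see this, code $(\tau_\xi)$ by the set of triples $(\xi,f,r)$ such that $f$ is a monomial in the coordinates, $r\in\mathbb Q$, and $\tau_\xi(f)<r$. Then apply $\diamondsuit$ to subsets of $\omega_1\times\omega_1^{<\omega}\times\mathbb Q$.

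At stage $\gamma<\omega_1$, the triple $(K_\gamma,\mu_\gamma,F_\gamma)$ is good by Lemma 4.1. We first *register* some compact null subsets of $K_\gamma$ and some admissible sequences on $K_\gamma$, and then extend the space.

**(S1)** If $\alpha_\gamma\le\gamma$ and $C_\gamma$ is a null subset of $K_{\alpha_\gamma}$, register its preimage in $K_\gamma$.

**(S2)** Call $\gamma$ *active* if $\gamma\ge\omega$, all the measures $\tau^\gamma_\xi$ are carried by $K_\gamma$, and
$$\tau^\gamma_0\in\overline{A_\gamma},\quad\text{where }A_\gamma=\{\tau^\gamma_\xi:0<\xi<\gamma\}.$$
For active $\gamma$, choose a sequence in $A_\gamma$ converging to $\tau^\gamma_0$ whose positive and negative parts $p_n,q_n$ also converge, say to $p,q$. Thus $\tau_0^\gamma=p-q$.

Apply Lemma 3.1 to $(p_n)$, obtaining $p_n'=\rho_n+\sigma_n$. Form $(q'_n)$ from $(q_n)$ with the same coefficients. Apply Lemma 3.1 to $(q_n')$, obtaining $q_n''=\tilde\rho_n+\tilde\sigma_n$. Form $(p_n'')$ from $(p'_n)$ with these new coefficients. In Case B use ordinary subsequences throughout. Put
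$$\zeta_n^\gamma=p_n''-q_n''.$$
Then $\zeta_n^\gamma\in\operatorname{conv}A_\gamma$ in Case A, and $\zeta_n^\gamma\in A_\gamma$ in Case B. Register the sequences $(\rho_n)$ and $(\tilde\rho_n)$. Also register countably many compact null sets whose union carries $p^{\rm s}+q^{\rm s}$.

**(S3)** Apply Lemma 3.2. Let $\mathcal Z$ consist of the preimages in $K_\gamma$ of all sets registered at stages $\alpha\le\gamma$. Let $\mathcal R$ consist of the lifts by $L_{\alpha\gamma}$ of all sequences registered at stages $\alpha\le\gamma$.

To justify (S3), note that if $(\rho_n)$ is registered at stage $\alpha$ and has limit $\rho$, then
$$L_{\alpha\gamma}\rho_n\to L_{\alpha\gamma}\rho\qquad(\alpha\le\gamma\le\omega_1).\tag{5.1}$$
This is proved by induction along the construction. At successor stages it is Lemma 3.2(d). At limit stages, convergence of a bounded sequence can be tested on the earlier projections. By (L), the lifted sequences in (S3) are therefore admissible.

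Let $K=K_{\omega_1}$, $\mu=\mu_{\omega_1}$ and $L_\alpha=L_{\alpha\omega_1}$.

### Measures on $K$

Call a Borel set $E\subseteq K_\alpha$ *frozen* if $w_\gamma(x)=0$ whenever $\alpha\le\gamma<\omega_1$, $x\in K_\gamma$ and $x|\alpha\in E$. Registered sets are frozen by Lemma 3.2(b). Borel subsets, countable unions, and preimages at later stages of frozen sets are frozen.

**Lemma 5.1.** *Let $\sigma\ge0$ be a measure on $K_\alpha$ carried by a frozen set. Then $L_\alpha\sigma$ is the only positive measure on $K$ projecting to $\sigma$. Consequently, if $0\le\sigma_n\to\sigma$, then $L_\alpha\sigma_n\to L_\alpha\sigma$.*

*Proof.* Let $E$ be the frozen set, and let $\alpha\le\gamma<\omega_1$. If $x\in K_\gamma$ and $x|\alpha\in E$, then $x_\beta=b_\beta(x|\beta)$ for $\alpha\le\beta<\gamma$. So $x$ is a fixed Borel function of $x|\alpha$. Hence $\sigma$ has only one positive extension to each $K_\gamma$, and therefore only one to $K$.

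Every cluster point of the bounded sequence $(L_\alpha\sigma_n)$ is a positive extension of $\sigma$. The last assertion follows by compactness. ∎

At an active stage $\gamma$, Lemma 5.1 and (5.1) give $L_\gamma p'_n\to L_\gamma p$ and $L_\gamma q''_n\to L_\gamma q$. As $(p_n'')$ is a convex block subsequence of $(p'_n)$, we conclude that
$$L_\gamma\zeta_n^\gamma\to L_\gamma\tau_0^\gamma.\tag{5.2}$$

**Lemma 5.2.** *The space $K$ is first-countable. Every $\tau\in M(K)$ satisfies $\tau=L_\gamma(\tau|\gamma)$ for all sufficiently large $\gamma<\omega_1$.*

*Proof.* Every continuous function on $K$ factors through some $\pi_\alpha$ with $\alpha<\omega_1$.

Let $C\subseteq K$ be compact and $\mu$-null. Choose continuous functions $f_n\ge\mathbf 1_C$ with $\mu(f_n)\to0$. They all factor through one $\pi_\alpha$, so $\pi_\alpha[C]$ is $\mu_\alpha$-null. By (S1), the set $\pi_\gamma[C]$ is frozen for all large $\gamma$.

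Since $\mu$ is nonatomic, this applies to $C=\{x\}$. For large $\gamma$ we get $\pi_\gamma^{-1}(x|\gamma)=\{x\}$. So every point of $K$ is $G_\delta$, and $K$ is first-countable.

For the second assertion we may assume that $\tau\ge0$. The measure $\tau^{\rm s}$ is carried by countably many compact null sets. For large $\gamma$, its projection $\tau^{\rm s}|\gamma$ is therefore carried by a frozen set, and $\tau^{\rm s}=L_\gamma(\tau^{\rm s}|\gamma)$ by Lemma 5.1.

The density of $\tau^{\rm ac}$ is an almost everywhere limit of a sequence of continuous functions. So for all large $\gamma$ it has the form $g\circ\pi_\gamma$, and $\tau^{\rm ac}=L_\gamma(g\mu_\gamma)=L_\gamma(\tau^{\rm ac}|\gamma)$. ∎

**Proposition 5.3.** *Let $A$ be a subset of the unit ball of $M(K)$, and let $\tau_0\in\overline A$. In Case A, some sequence in $\operatorname{conv}A$ converges to $\tau_0$. In Case B, some sequence in $A$ converges to $\tau_0$.*

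*Proof.* The ball has weight at most $\omega_1$, so $A$ has a dense subset $\{\tau_\xi:0<\xi<\omega_1\}$, possibly with repetitions. For each $\alpha<\omega_1$ choose $h(\alpha)<\omega_1$ such that

- $\tau_\alpha=L_\gamma(\tau_\alpha|\gamma)$ for all countable $\gamma\ge h(\alpha)$;
- $\tau_0|\alpha$ is in the closure of $\{\tau_\xi|\alpha:0<\xi<h(\alpha)\}$.

This is possible by Lemma 5.2 and the metrizability of the ball of $M(K_\alpha)$.

Choose a limit ordinal $\gamma$, closed under $h$, such that $\tau_\xi|\gamma=\tau^\gamma_\xi$ for all $\xi<\gamma$. The second condition shows that $\gamma$ is active. The first gives $L_\gamma\tau^\gamma_\xi=\tau_\xi$ for all $\xi<\gamma$. By (5.2), the sequence $(L_\gamma\zeta_n^\gamma)_n$ is as required. ∎

### Conclusion

Let $e_\alpha\in C(K)$ be the $\alpha$-th coordinate function. In (4.1) we have $0\le b_\alpha\le1-w_\alpha$, so $|x_\alpha-z_\alpha|\le1-w_\alpha(x|\alpha)$. By Lemma 3.2(b),
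$$\int|\Phi_\gamma(z)_\alpha-z_\alpha|\,d\lambda^\gamma(z)\le\frac1{64}\qquad(\alpha<\gamma<\omega_1).$$
Two independent uniform variables on $I$ have mean distance $1/3$, and $1/3-2/64>1/4$. Therefore
$$\|e_\alpha-e_\beta\|_{L_1(\mu)}>\frac14\quad(\alpha\ne\beta),\qquad o_\mu(e_\alpha)>\frac14.\tag{5.3}$$

**Proof of Theorem B.** Take $K$ from Case B. It is first-countable by Lemma 5.2. The measure $\mu$ has uncountable type by (5.3). The unit ball of $M(K)$ is Fréchet–Urysohn by Proposition 5.3. ∎

**Proof of Theorem A.** Take $K$ from Case A. It is first-countable by Lemma 5.2. By Proposition 5.3, $C(K)$ has property $(\mathcal E)$. By Pol's characterization it has property (C).

For $\beta<\omega_1$ let $\nu_\beta\in P(K)$ be the measure with the consistent projections
$$\nu_\beta|\gamma=\nu^\gamma_{\beta,\mathbf 0}\qquad(\beta\le\gamma<\omega_1),$$
where $\mathbf 0$ is the zero sequence. Since $\nu_\beta|\beta=\mu|\beta$, the measure $\mu$ lies in the closure of $\{\nu_\beta:\beta<\omega_1\}$.

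Now fix $\gamma<\omega_1$. For $\beta\le\gamma$ we have $\nu_\beta|\gamma\in F_\gamma$ and
$$\nu_\beta|(\gamma+1)=(\varphi_\gamma)_*\big((\nu_\beta|\gamma)\otimes\delta_0\big).$$
By Lemma 3.2(c),
$$o_{\nu_\beta}(e_\gamma)=o_{\nu_\beta|\gamma}(b_\gamma)\le\frac1{64}.$$
So, by (5.3), the open set $\{\nu\in P(K):o_\nu(e_\gamma)>1/4\}$ contains $\mu$ and misses $\{\nu_\beta:\beta\le\gamma\}$. Hence $\mu$ is not in the closure of any countable subset of $\{\nu_\beta:\beta<\omega_1\}$, and $P(K)$ has uncountable tightness. ∎

By Theorem C, neither space can exist when $\operatorname{cov}(\mathcal N_{\omega_1})>\omega_1$. We do not know whether $\diamondsuit$ can be weakened to CH in Theorems A and B.
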